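# Quasiperiodic solutions of the pure power nonlinear Schrödinger equation that decay in all but one direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $N\ge2$ and an open interval of exponents $p$, the equation $\Delta u-u+u^p=0$ on $\mathbb R^N\times\mathbb R$ has uncountably many positive solutions that decay in the first $N$ variables and are quasiperiodic, but not periodic, in the last one. For $N\ge 3$ they lie near the global continuation of the pitchfork branch that bifurcates from the line soliton.

## 1. Introduction

We study bounded positive solutions of

$$\Delta u-u+u^p=0\quad\text{in }\mathbb R^N_x\times\mathbb R_y,\qquad \lim_{|x|\to\infty}\sup_y u(x,y)=0. \tag{1}$$

Three kinds are classical: the $y$-independent line soliton, the radial ground state of $\mathbb R^{N+1}$ when it exists, and the $y$-periodic solutions that Dancer [5] obtained by bifurcation from the line soliton. For $N=1$, the bifurcation was shown to be a pitchfork by Yamazaki [20] for $p\ge2$, and by Akahori, Bahri, Ibrahim and Kikuchi [1] for all $p>1$. Other constructions of periodic solutions are in [2, 12].

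The basic question is whether this list is complete. In particular, must a solution that does not decay in $y$ be periodic in $y$? The best previous results are the following.

* Wei and Yang [19] proved that the list is complete for $N=1$, $p=3$.
* Poláčik and Valdebenito [14] constructed quasiperiodic solutions for $N\ge2$, with $u^p-u$ replaced by specially chosen nonlinearities. They need a ground state in $\mathbb R^N$ of Morse index at least two. The pure power ground state has index one, so their method does not apply to (1).
* The quasiperiodic solutions in [15] are periodic in one of the $x$-variables, so they do not satisfy the decay condition in (1).

To our knowledge, no quasiperiodic nonperiodic solution of (1) was known for any $N$ and $p$. We show that such solutions exist in every dimension $N+1\ge3$.

**Theorem 1.** *For each $N\ge2$ there is $\varepsilon_N>0$ with the following property. Suppose that*

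$$N=2,\quad 5<p<5+\varepsilon_2,\qquad\text{or}\qquad N\ge3,\quad \tfrac{N+2}{N-2}-\varepsilon_N<p<\tfrac{N+2}{N-2}.$$

*Then there is a nonempty open interval $J$ such that, for almost every $\alpha\in J$, problem (1) has a positive solution*

$$u(x,y)=U(|x|,\,y/T,\,\alpha y/T)$$

*that is not periodic in $y$. Here $T>0$, the function $U$ is continuous and $1$-periodic in its last two arguments, and $u\asymp(1+|x|)^{-(N-1)/2}e^{-|x|}$ uniformly in $y$.*

The frequencies of such a solution determine the field $\mathbb Q(\alpha)$. Hence there are uncountably many solutions modulo translations.

The proof also shows that two other features of the planar problem fail.

* For $N\ge3$ and $p$ as above, the pitchfork branch contains solutions of every period below the bifurcation period. For $N=1$ there are none [7].
* For $N=2$ and $p$ as above, the Hamiltonian is not a monotone function of the period, in contrast with [19].

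Our exponents are subcritical in $\mathbb R^N$ and supercritical in $\mathbb R^{N+1}$. We do not cover that whole range, and we do not decide the question for $p\le\frac{N+3}{N-1}$.

**Method.** The line soliton has only one oscillating mode, so the second frequency must appear further along a branch of periodic solutions. Section 2 detects it by a change in a constrained Morse index. Sections 3 and 4 show that this change alone produces invariant tori, with no twist coefficient to compute. Sections 5 and 6 prove that the index does change.

Combining spatial center manifolds [13] with KAM theory is also the strategy of [14]. We apply it at a periodic orbit instead of an equilibrium. The idea of trading twist for a parameter goes back to Herman (see [8]).

All functions below are radial in $x$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Besides standard elliptic, bifurcation and center manifold theory, we use three results.

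**(A)** [4, 11] For $1<p<\frac{N+2}{N-2}$ and $\omega>0$, the equation $\Delta Q-\omega Q+Q^p=0$ has a unique positive radial decaying solution $Q_\omega$ in $\mathbb R^N$. It is decreasing. Its linearization has exactly one negative eigenvalue and no radial kernel.

**(B)** [3] Let $W$ be a positive radial solution of $-\Delta W=W^{p_*}$ in $\mathbb R^d$, where $p_*=\frac{d+2}{d-2}$. Put $Z=\frac{d-2}2W+x\cdot\nabla W$. On $\dot H^1$, the form $\int|\nabla\psi|^2-p_*W^{p_*-1}\psi^2$ is negative at $W$, and its kernel is spanned by $Z$ and the $\partial_iW$. It is positive on the orthogonal complement of these functions in $L^2(W^{p_*-1}dx)$.

**(K)** (KAM theorem for maps [9, 17].) There is an integer $k_0$ with the following property. Let $\Phi_0(\theta,I)=(\theta+\nabla S_0(I),I)$, with $\theta\in\mathbb R^2/\mathbb Z^2$, $S_0$ analytic and $\det D^2S_0\neq0$. Suppose that $\varpi=\nabla S_0(I_*)$ satisfies

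$$\operatorname{dist}(l\cdot\varpi,\mathbb Z)\ge c|l|^{-3}\qquad(0\neq l\in\mathbb Z^2).$$

Then every exact symplectic map $\Phi$ sufficiently $C^{k_0}$-close to $\Phi_0$ admits a $C^7$ embedding $\mathcal K$ with $\Phi\circ\mathcal K=\mathcal K(\cdot+\varpi)$. This embedding is $C^1$-close to $\theta\mapsto(\theta,I_*)$.

## 2. Floquet multipliers and a constrained Morse index

By scaling we fix the period to be $2\pi$ and consider

$$\Delta u-\omega u+u^p=0. \tag{2}$$

A *wave* is a positive solution of (2), with $\omega>0$, that is even and $2\pi$-periodic in $y$, tends to $0$ as $|x|\to\infty$, and has $u_y\not\equiv0$. The set of waves $(\omega,u)$ carries the topology of $\mathbb R\times L^\infty$.

The comparison principle and the Harnack and Schauder estimates give $|\nabla^ju|\le C_ju$, and $u\le Ce^{-\kappa|x|}$ for each $\kappa<\sqrt\omega$. These bounds are locally uniform on the set of waves. So convergence of waves implies convergence in exponentially weighted Sobolev norms.

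Let $L=-\Delta+\omega-pu^{p-1}$, $D=\mathbb R^N\times(0,\pi)$ and $X=H^1(D)$. Let $X_0$ and $X_\pi$ be the subspaces of functions vanishing on $y=0$ and on $y=\pi$, respectively. Define

$$q(\psi)=\int_D|\nabla\psi|^2+(\omega-pu^{p-1})\psi^2,\qquad \ell(\psi)=\int_{y=\pi}u_{yy}\psi\,dx .$$

We have $Lu_y=0$ and $u_y\in X_0\cap X_\pi$. By unique continuation, $u_{yy}$ does not vanish identically on $y=0$ or on $y=\pi$.

Put $\Lambda u=\frac2{p-1}u+x\cdot\nabla_xu+yu_y$. Since $L(yu_y)=-2u_{yy}$ and $L\Lambda u=-2\omega u$, every $\psi\in X$ satisfies

$$q(yu_y,\psi)=\pi\ell(\psi)+2\int_Du_y\psi_y, \tag{3}$$

$$q(\Lambda u,\psi)=\pi\ell(\psi)-2\omega\int_Du\psi. \tag{4}$$

For a closed subspace $X'\subset X$, let $\operatorname{ind}X'$ be the maximal dimension of a subspace on which $q$ is negative definite. Let $\nu(X')$ be the maximal dimension of a subspace on which $q\le0$. A wave is *admissible* if

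$$\nu(X_0)\le1\qquad\text{and}\qquad \nu(\ker\ell)\le2 .$$

Consider solutions of $L\psi=0$ on $\mathbb R^{N+1}$ that are $H^1$ on every slab $|y|<R$. The shift $\Sigma\psi=\psi(\cdot,\cdot+2\pi)$ acts on them. It preserves the $y$-independent Wronskian

$$\Omega(\psi_1,\psi_2)=\int_{\mathbb R^N}(\psi_1\partial_y\psi_2-\psi_2\partial_y\psi_1)\,dx .$$

Note that $\Omega(\psi,u_y)=\ell(\psi)$. Let $\mathcal E$ be the span of the generalized eigenvectors of $\Sigma$ whose eigenvalues have modulus one.

**Lemma 2.** *For an admissible wave, $\operatorname{ind}\ker\ell\in\{1,2\}$. There is a continuous function $t(u)\in[0,\infty]$ on the set of admissible waves that vanishes exactly when this index is $1$.*

*Suppose that $0<t(u)<\infty$, and write $t(u)=\tan^2\pi\alpha$ with $0<\alpha<\frac12$. Then $\mathcal E$ has a basis $u_y,\chi,\psi,\bar\psi$ with*

$$\Sigma\chi-\chi\in\mathbb Ru_y,\quad \ell(\chi)=1,\qquad \Sigma\psi=e^{2\pi i\alpha}\psi,\quad \ell(\psi)=0,\quad\Omega(\psi,\bar\psi)\ne0 .$$

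*Proof.* **Step 1: a monotone family of forms.** For $o\in X_0$ we have $q(u_y,o)=\ell(o)$. If $\ell(o)=0$ and $q(o)\le0$, then $q\le0$ on the span of $o$ and $u_y$. Admissibility therefore gives

$$q(o)>0\qquad\text{for }o\in (X_0\cap\ker\ell)\setminus\mathbb Ru_y. \tag{5}$$

Also $q(u_y)=0$, while $q(u_y,\cdot)\not\equiv0$ on $X_\pi$. Hence some $e_0\in X_\pi\subset\ker\ell$ has $q(e_0)<0$.

For $e\in\ker\ell$ set

$$b(e)=\min\{q(o):o\in X_0,\ o=e\text{ on }y=\pi\}.$$

The form $q$ is a compact perturbation of a coercive form. By (5) it is coercive on $(X_0\cap\ker\ell)/\mathbb Ru_y$. So the minimizer $o$ exists, is unique modulo $u_y$, and is characterized by $Lo=0$. Moreover, $b$ is a bounded nonnegative quadratic form that depends continuously on the wave.

For $t\ge0$ let $\lambda_j(t)$ be the min-max values of $q_t=q+tb$ on $\ker\ell$, relative to the $H^1$ norm. Since $b(e_0)=0$, admissibility gives $\lambda_1(t)<0<\lambda_3(t)$. An element $e\in\ker\ell$ lies in $\ker q_t$ exactly when

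$$Le=0,\qquad e_y=0\ \text{ on }y=0,\qquad e_y+t\,o_y\in\mathbb Ru_{yy}\ \text{ on }y=\pi. \tag{6}$$

If such an $e$ has $b(e)=0$, then $o\in\mathbb Ru_y$, and $e$ has the Cauchy data of a multiple of $u_y$ on $y=\pi$. Unique continuation and the condition on $y=0$ then force $e=0$. Thus the nondecreasing function $\lambda_2$ has positive derivative at any zero.

Consequently there is a unique $t(u)\in[0,\infty]$ such that $\lambda_2(t)<0$ for $t<t(u)$ and $\lambda_2(t)>0$ for $t>t(u)$. It is continuous in $u$, and it is positive exactly when $\operatorname{ind}\ker\ell=2$.

**Step 2: the multipliers.** Let $0<t(u)<\infty$, and suppose that $\Sigma\psi=e^{2\pi i\beta}\psi$ with $\beta$ real. Split $\psi=e+\tilde o$ into even and odd parts in $y$. The eigenvalue condition is equivalent to

$$\cos(\pi\beta)\,\tilde o=i\sin(\pi\beta)\,e,\qquad \cos(\pi\beta)\,e_y=i\sin(\pi\beta)\,\tilde o_y\qquad\text{on }y=\pi .$$

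Since $L\tilde o=0$, we also have $\ell(\tilde o)=q(u_y,\tilde o)=0$.

*Multipliers other than $\pm1$.* Write $\tilde o=i\tan(\pi\beta)\,o$ and $t=\tan^2\pi\beta$. The conditions become $o=e$ and $e_y+to_y=0$ on $y=\pi$. So $e\in\ker q_t$, and $e$ determines $o$. Conversely, if (6) holds, these conditions can be arranged by adding a multiple of $u_y$ to $o$.

The multipliers are therefore exactly $e^{\pm2\pi i\alpha}$, each with a one-dimensional eigenspace. Taking $e$ real, we find $\Omega(e,o)=(1+t)q(o)>0$, so $\Omega(\psi,\bar\psi)\ne0$. There is no Jordan block: if $(\Sigma-e^{2\pi i\alpha})\psi'=\psi$, the invariance of $\Omega(\psi',\bar\psi)$ under $\Sigma$ would give $\Omega(\psi,\bar\psi)=0$.

*Multiplier $-1$.* Here $e=\tilde o_y=0$ on $y=\pi$. By (5), $\tilde o$ is a multiple of $u_y$, hence zero. If $e\neq0$, then $q_t\le0$ on the span of $e$ and $e_0$ for every $t$. This contradicts $t(u)<\infty$.

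*Multiplier $1$.* Suppose that $\ell(\psi)=0$ and $\Sigma\psi-\psi=cu_y$. On $y=\pi$ we get $\tilde o=0$ and $2e_y=cu_{yy}$. Thus $\tilde o$ is a multiple of $u_y$, and $e\in\ker q_0=\{0\}$. Since $\ell=\Omega(\cdot,u_y)$ is $\Sigma$-invariant, the generalized eigenspace meets $\ker \ell$ only in the multiples of $u_y$.

Finally, $q$ is nondegenerate on $\ker\ell$. So there is $\chi\in X$ with $\ell(\chi)=1$ and $q(\chi,\cdot)=c\ell$ for some $c$. The function $\chi-\frac c\pi yu_y$ satisfies Neumann conditions, and therefore extends evenly and periodically. This extends $\chi$ to the last basis vector. ∎

The next two sections prove the following criterion.

**Theorem 3.** *Let $N\ge2$ and $p>1$. Suppose that $u_0$ is an admissible wave with $0<t(u_0)<\infty$, and that $t$ is not constant in any neighborhood of $u_0$. Then the conclusion of Theorem 1 holds.*

Such a wave exists whenever $t$ takes both the value $0$ and a nonzero value on a connected set. Indeed, an intermediate level set is then nonempty, closed and proper, so it is not open.

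## 3. Reduction to area-preserving maps

In this section $\omega,L,\mathcal E$ belong to $u_0$. We take $\mathcal E$ real and write $u_0'=\partial_yu_0$. Fix $k=k_0+20$ and an integer $m>N$.

### 3.1. A smooth nonlinearity

The power $u^p$ need not be smooth at $0$, so we modify it without changing the relevant solutions. Let $w(x)>0$ be smooth and equal, for $|x|\ge1$, to the fundamental solution of $-\Delta_x+\omega$. Fix $\kappa_0\in(\sqrt\omega/p,\sqrt\omega)$, and constants $c_0,C_0>0$ such that $u_0$ satisfies, with room to spare,

$$u\ge c_0\ \text{ for }|x|\le1,\qquad |u|\le C_0e^{-\kappa_0|x|}. \tag{7}$$

Suppose that $u$ satisfies (7) and $0\le(-\Delta+\omega)u\le|u|^p$ on $\mathbb R^{N+1}$. Since $p\kappa_0>\sqrt\omega$, the comparison principle gives

$$B^{-1}w\le u\le Bw, \tag{8}$$

with $B$ independent of $u$.

Choose $\zeta\in C_c^\infty(0,\infty)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[\frac1{2B},2B]$. Put $f(x,u)=\zeta(u/w)u_+^p$. By (8), the equation

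$$\Delta u-\omega u+f(x,u)=0 \tag{9}$$

has the same entire solutions satisfying (7) as equation (2).

Let $\rho=e^{-\kappa\langle x\rangle}$ with $\kappa_0<\kappa<\sqrt\omega$. Then

$$\big|\nabla_x^i\partial_s^j[\rho^{-1}f(x,\rho s)]\big|\le C_{ij}\,w^{p-1}(\rho/w)^{j-1}.$$

Fix $\kappa$ so close to $\sqrt\omega$ that the right side is bounded for $j\le m+k+3$. Then $u\mapsto f(x,u)$ is $C^{k+1}$ on $\rho H^m$ of any slab.

### 3.2. The linear problem

Let $|\psi|_{j,m}$ be the $H^m$ norm of $\psi/\rho$ on the $j$-th slab $|y-2\pi j|<2\pi$. Let $Y^m_\gamma$ be the space with norm $\sup_je^{-2\pi\gamma|j|}|\psi|_{j,m}$. Fix a smooth partition of unity $\vartheta_j(y)=\vartheta(y-2\pi j)$, where $\vartheta\in C_c^\infty(-2\pi,2\pi)$ equals $1$ near $0$.

**Lemma 4.** *There is $\gamma_0>0$ such that, for $0<\gamma<\gamma_0$, the operator $L:Y^{m+2}_\gamma\to Y^m_\gamma$ has kernel $\mathcal E$ and a bounded right inverse $K$ that does not depend on $\gamma$.*

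*Proof.* We use the Bloch transform [10]. Consider $L_\xi=e^{-i\xi y}Le^{i\xi y}$ on periodic functions with weight $\rho$. When $\kappa^2+|\operatorname{Im}\xi|^2<\omega$, it is a relatively compact perturbation of an invertible operator. By Lemma 2 and the analytic Fredholm theorem, $L_\xi^{-1}$ is meromorphic in a strip $|\operatorname{Im}\xi|<\gamma_0$, with poles only in $\{0,\pm\alpha\}+\mathbb Z$.

Hence $L$ is invertible from $e^{\pm\gamma y}\rho H^{m+2}(\mathbb R^{N+1})$ to $e^{\pm\gamma y}\rho H^m(\mathbb R^{N+1})$. On data $g$ supported in the $j$-th slab, the inverses $K_\pm$ do not depend on $\gamma$, and

$$|K_\pm g|_{i,m+2}\le C_{\gamma'} e^{\pm2\pi\gamma'(i-j)}|g|_{j,m}\qquad\text{for all }\gamma'\in(0,\gamma_0).$$

Using this with $\gamma'$ on both sides of $\gamma$ shows that

$$Kg=\sum_{j\ge0}K_+(\vartheta_jg)+\sum_{j<0}K_-(\vartheta_jg)$$

is a bounded right inverse.

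If $\psi\in Y_\gamma^{m+2}$ and $L\psi=0$, then $\psi=(K_+-K_-)L(\eta\psi)$, where $\eta(y)$ is a smooth step from $0$ to $1$. This is a sum of residues at real poles, so $\psi\in\mathcal E$. Conversely, elements of $\mathcal E$ grow at most linearly in $y$. Iterating $\psi=(-\Delta+\omega)^{-1}(pu_0^{p-1}\psi)$ gives them the required decay in $x$. ∎

Fix a projection $\Pi$ onto $\mathcal E$ that depends only on the restriction to the zeroth slab. Replacing $K$ by $(1-\Pi)K$, we may assume $\Pi K=0$.

### 3.3. The center manifold

Solutions near the orbit of $u_0$ drift in phase. We absorb the drift in a change of the variable $y$. Given $\psi(x,s)$, define

$$\beta_j=\frac{\int\psi_s(x,2\pi j)\,u_0''(x,0)\,dx}{\int u_0''(x,0)^2\,dx},\qquad \beta(s)=\sum_j\beta_j\vartheta_j(s),\qquad v=\psi-\beta u_0',$$

$$[\psi]_j^2=|v|_{j,m+2}^2+(\beta_{j+1}-\beta_j)^2+(\beta_j-\beta_{j-1})^2 .$$

Adding a multiple of $u_0'$ to $\psi$ does not change $v$, $\beta'$ or $[\psi]_j$. Where the $[\psi]_j$ are small, put

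$$u(x,y)=(u_0+v)(x,s(y)),\qquad \frac{ds}{dy}=1+\beta'(s),\quad s(0)=0. \tag{10}$$

Since $L(\beta u_0')=-2\beta'u_0''-\beta''u_0'$, equation (9) becomes $L\psi=\mathcal N(\psi)$, where

$$\begin{aligned}\mathcal N={}&\big[((1+\beta')\partial_s)^2-\partial_s^2\big](u_0+v)-2\beta'u_0''-\beta''u_0'\\&+f(x,u_0+v)-u_0^p-pu_0^{p-1}v .\end{aligned}$$

On the $j$-th slab, $\mathcal N$ is a $C^{k+1}$ function of the quantities in $[\psi]_j$, with values in $\rho H^m$. It vanishes to second order at $0$.

Let $\varsigma\in C_c^\infty(\mathbb R)$ equal $1$ on $[0,1]$, and set

$$\mathcal N_r(\psi)=\sum_j\vartheta_j\,\varsigma([\psi]_j^2/r^2)\,\mathcal N(\psi).$$

This map commutes with $\Sigma$. It has Lipschitz constant $O(r)$ from $Y_\gamma^{m+2}$ to $Y_\gamma^m$, and its local terms have uniformly bounded derivatives up to order $k+1$.

The standard contraction argument on a scale of Banach spaces [18] therefore applies to

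$$\psi=a+K\mathcal N_r(\psi),\qquad a\in\mathcal E .$$

For fixed $\gamma\in(0,\gamma_0)$ and small $r$, there is a unique solution $\Psi(a)\in Y_\gamma^{m+2}$. The map $\Psi$ is $C^k$, with $\Psi(0)=0$ and $D\Psi(0)=\mathrm{id}$. Its image is the set of all solutions of $L\psi=\mathcal N_r(\psi)$ in $Y_\gamma^{m+2}$.

By uniqueness, $\Psi(a+cu_0')=\Psi(a)+cu_0'$. So $F(a)=\Pi\Sigma\Psi(a)$ defines a $C^k$ diffeomorphism of $\mathcal E/\mathbb Ru_0'\cong\mathbb R^3$. Its derivative at $0$ is $\Sigma$, with eigenvalues $1$ and $e^{\pm2\pi i\alpha}$.

### 3.4. The conserved quantity and the area form

For small $a$ the cutoff is inactive on the slabs $|j|\le3$. There, (10) gives a solution $u_a$ of (9). Let $T(a)$ be the value of $y$ at which $s=2\pi$. Then

$$u_a(x,y+T(a))=u_{F(a)}(x,y). \tag{11}$$

Let $\iota(a)=(u_a,\partial_yu_a)|_{y=0}$. By unique continuation, $D\iota(0)$ is injective, so $\iota$ is an embedding near $0$.

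The Hamiltonian

$$H(u)=\int_{\mathbb R^N}\Big(\tfrac12|\nabla_xu|^2-\tfrac12u_y^2+\tfrac\omega2u^2-\int_0^uf(x,s)\,ds\Big)dx$$

is independent of $y$. Thus $h(a)=H(u_a)-H(u_0)$ is $F$-invariant. Its derivative along a variation $\dot u$ of $u_a$ is $\Omega(\dot u,\partial_yu_a)$. In particular, $dh(0)=\ell\ne0$. By Lemma 2, $\iota^*\Omega$ is an area form on the level surfaces of $h$ near $0$.

The map $F$ preserves this area form. Indeed, by (11) the variation of $\iota\circ F$ is given by the Cauchy data of $\dot u+\dot T\,\partial_yu_a$ at $y=T(a)$. The form $\Omega$ is independent of $y$, and $\Omega(\dot u,\partial_yu_a)=0$ for variations tangent to a level surface.

By the implicit function theorem, the fixed points of $F$ near $0$ form a $C^k$ curve $a(h)$. Since area is preserved, the nontrivial eigenvalues at $a(h)$ are $e^{\pm2\pi i\alpha(h)}$, with $\alpha(h)$ real and $\alpha(0)=\alpha$.

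**Lemma 5.** *The function $\alpha(h)$ is not constant in any neighborhood of $0$.*

*Proof.* Let $u$ be an admissible wave near $u_0$. Rescale it to a solution $\tilde u$ with the same $\omega$ as $u_0$. Its period $T$ is close to $2\pi$, and it satisfies (7) and hence (9).

Take $\beta_j=j\tau$, with the small number $\tau$ chosen so that $s(T)=2\pi$. Then $\tilde u$ has the form (10), with $v$ small and periodic and $v_s=0$ at $s\in2\pi\mathbb Z$. The function $\psi=v+\beta u_0'$ lies in $Y_\gamma^{m+2}$ and has all $[\psi]_j<r$. Therefore $\tilde u=u_{a(h)}$ for some small $h$.

Differentiate (11) at $a(h)$ along an eigenvector with eigenvalue $\sigma=e^{2\pi i\alpha(h)}$. This gives an entire solution $\dot u$ of the equation linearized at $\tilde u$, with

$$\dot u(\cdot,\cdot+T)+\dot T\,\tilde u_y=\sigma\dot u,\qquad\Omega(\dot u,\bar{\dot u})\ne0 .$$

So $\dot u-\frac{\dot T}{\sigma-1}\tilde u_y$ is a nonzero solution with multiplier $\sigma$. Lemma 2 gives $\tan^2\pi\alpha(h)=t(u)$, and $t$ is not locally constant at $u_0$. ∎

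## 4. Invariant tori: proof of Theorem 3

By Lemma 5 there is an interval of values of $h$, arbitrarily near $0$, on which $\alpha'(h)\neq0$. We use $\alpha\in J$ as the parameter on it.

On each level surface choose a complex coordinate $z$ in which the area form is constant and

$$F_\alpha(z)=e^{2\pi i\alpha}z+O(|z|^2).$$

Put $z=\delta\sqrt I\,e^{2\pi i\theta}$ with $1\le I\le2$. In the variables $(\theta,I)$, the map $F_\alpha$ is exact symplectic, because it is the restriction of an area-preserving map of a disc. It therefore has a generating function

$$\theta I'+\alpha I'+S_\delta(\theta,I',\alpha),$$

where $S_\delta$ is periodic in $\theta$ and tends to $0$ in $C^{k_0+2}$ as $\delta\to0$.

Now add an auxiliary angle $\varphi$ conjugate to the parameter $\alpha$. The function

$$\theta I'+\varphi\alpha'+\alpha'I'+S_\delta(\theta,I',\alpha')$$

generates an exact symplectic map that preserves $\alpha$ and acts on $(\theta,I)$ by $F_\alpha$. As $\delta\to0$, this map converges to

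$$(\theta,\varphi,I,\alpha)\mapsto(\theta+\alpha,\ \varphi+I,\ I,\ \alpha).$$

The limit corresponds to $S_0=\alpha I$, whose Hessian determinant is $-1$.

For almost every $\alpha_*\in J$ there is $I_*\in(1,2)$ such that $(\alpha_*,I_*)$ satisfies the Diophantine condition in (K). For small $\delta$ we obtain an invariant torus that is a graph over $(\theta,\varphi)$. Its orbits are dense, so $\alpha$ is constant on it.

The pullback under $\mathcal K$ of $dI\wedge d\theta+d\alpha\wedge d\varphi$ is exact and invariant under a minimal rotation, so it vanishes. Thus $\partial_\varphi I=0$ on the torus, which therefore projects to an invariant circle of $F$. Lebesgue measure projects to an invariant measure on this circle with positive $C^6$ density. Parametrizing by that measure gives a $C^5$ embedded circle $a(\theta)$, close to $0$, with

$$F(a(\theta))=a(\theta+\alpha_*).$$

All iterates remain small, so the cutoff is inactive everywhere and (7) holds. Hence each $u_{a(\theta)}$ is an entire solution of (2) satisfying (8).

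Let $\bar T$ be the mean of $T(a(\theta))$. By the Diophantine condition, Fourier series give a continuous periodic function $\eta$ with

$$T(a(\theta))-\bar T=\eta(\theta+\alpha_*)-\eta(\theta).$$

Put $\hat u_\theta(x,y)=u_{a(\theta)}(x,y-\eta(\theta))$. By (11), $\hat u_\theta(x,y+\bar T)=\hat u_{\theta+\alpha_*}(x,y)$. Therefore

$$U(x,t_1,t_2)=\hat u_{t_2-\alpha_*t_1}(x,\bar Tt_1)$$

is continuous and $1$-periodic in $t_1$ and $t_2$, and $\hat u_0(x,y)=U(x,y/\bar T,\alpha_*y/\bar T)$.

It remains to show that $u=u_{a(0)}$ is not periodic. Let $y_j$ be defined by $s(y_j)=2\pi j$. The function $y\mapsto\int u_y(x,y)u_0''(x,0)\,dx$ vanishes at every $y_j$, and its derivative there is bounded away from zero. If $u$ were periodic, the $y_j$ would take only finitely many values modulo the period. But the Cauchy data $\iota(a(j\alpha_*))$ at these points are pairwise distinct.

Rescaling to $\omega=1$ completes the proof. ∎

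## 5. The global pitchfork branch: Theorem 1 for $N\ge3$

Let $p_*=\frac{N+2}{N-2}$, and let $p<p_*$ be close to $p_*$. Scale the function $W$ of (B), with $d=N$, so that the negative eigenvalue of $\mathcal L=-\Delta_x-p_*W^{p_*-1}$ is $-1$. Let $\phi$ be its $L^2$-normalized eigenfunction, and put $W_\lambda=\lambda^{(N-2)/2}W(\lambda\,\cdot)$. By scaling, the negative eigenvalue in (A) equals $-\omega/\omega_p$ for some $\omega_p>0$.

Fix $N/p_*<\gamma<N-2$. Let $\mathcal B$ be the space of continuous functions, even and $2\pi$-periodic in $y$, with norm $\|u\|=\sup\langle x\rangle^\gamma|u|$. Since $\gamma p>N$,

$$0\le(-\Delta+\omega)^{-1}u_+^p\le C\|u\|^p\langle x\rangle^{2-N}, \tag{12}$$

uniformly in $\omega>0$ and in $p$ near $p_*$. So (2) is a compact fixed point problem in $\mathcal B$. Bounded sets of solutions are precompact, even as $\omega\to0$ and $p\to p_*$.

For a solution, put

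$$A=\int_Du_y^2,\qquad M=\omega\int_Du^2,\qquad P=\int_Du^{p+1}.$$

Testing (2) with $u$ and with $x\cdot\nabla_xu$ gives

$$A+M=\epsilon P,\qquad\epsilon=\tfrac N{p+1}-\tfrac{N-2}2 . \tag{13}$$

Here $\epsilon\downarrow0$ as $p\uparrow p_*$.

**Step 1: $Q_{\omega_p}\to W$ in $\mathcal B$ as $p\uparrow p_*$.** Choose $\omega$ so that $v=Q_\omega$ has $v(0)=1$. By (13), $\omega\le\epsilon$. Hence $v$ converges in $C^1_{\rm loc}$ to some $W_\lambda$. With $r=|x|$, let

$$\mathcal P(r)=r^N\Big(\frac{v'^2}2-\frac{\omega v^2}2+\frac{v^{p+1}}{p+1}\Big)+\frac{N-2}2r^{N-1}vv' .$$

Then $\mathcal P'=r^{N-1}(\epsilon v^{p+1}-\omega v^2)$ and $\mathcal P(0)=\mathcal P(\infty)=0$. Since $v$ decreases, $\mathcal P\ge0$. It follows that

$$r\Big(-\frac{rv'}v\Big)'=\frac{2\mathcal P}{r^{N-2}v^2}+\frac{p-1}{p+1}r^2v^{p-1}>0 .$$

Since $-rW_\lambda'/W_\lambda\to N-2$ as $r\to\infty$, we get a uniform bound $v\le C\langle x\rangle^{-\gamma'}$ with $\gamma'>\gamma$. Thus $v\to W_\lambda$ in $\mathcal B$. The negative eigenvalues converge too, and rescaling proves the claim.

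**Step 2: waves near $W$.** Fix $\eta\in(0,W(0))$ so small that $|W_\lambda(0)-W(0)|\le\eta$ implies $\frac23<\lambda<\frac32$. Consider any sequence of waves with $p\uparrow p_*$ and $\|u-W\|\le\eta$. We claim that, along a subsequence,

$$\omega\to0,\qquad u\to W\text{ in }\mathcal B,\qquad A^{-1/2}u_y\to\pm\sqrt{2/\pi}\,\phi\sin y\ \text{ in }H^2(D). \tag{14}$$

By (12) and (13), $\omega\to0$ and $u$ converges to a nonzero $y$-independent solution, which must be some $W_\lambda$. The potentials converge uniformly. Hence the Dirichlet realizations of $L$ on $D$ converge in the norm resolvent sense.

The spectrum of the limit below $1$ consists of simple eigenvalues of the form $l^2-\lambda^2$, $l\ge1$. Since $Lu_y=0$, we must have $\lambda=1$, and the normalized eigenfunctions converge. This proves (14).

**Step 3: the branch reaches $\omega=0$.** By (A), the linearization at $Q_\omega$ in $\mathcal B$ is degenerate exactly at $\omega=l^2\omega_p$, $l\ge1$. Its Morse index changes by one at $\omega_p$.

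Let $\mathcal C$ be the component of $(\omega_p,Q_{\omega_p})$ in the closure of the set of solutions with $u\neq Q_\omega$. By Rabinowitz's theorem [16], $\mathcal C$ is noncompact in $(0,\infty)\times\mathcal B$ or contains another bifurcation point.

For $p$ near $p_*$, Steps 1 and 2 show the following about the ball $\|u-W\|\le\eta$:

* it contains no $Q_{l^2\omega_p}$ with $l\ge2$;
* $Q_{\omega_p}$ and all waves in the ball satisfy $\|u-W\|<\eta/2$.

By (A), every solution in the ball other than $Q_\omega$ is a wave. So $\mathcal C$ stays in the ball, and consists of $(\omega_p,Q_{\omega_p})$ and waves. Since $\omega\le\|u\|_\infty^{p-1}$, noncompactness forces $\inf_{\mathcal C}\omega=0$.

**Step 4: admissibility, and the start of the branch.** In the limit (14), write $\psi=a(y)\phi+\psi^\perp$ with $\int\psi^\perp\phi\,dx=0$. The limiting form is

$$q_\infty(\psi)=\int_0^\pi(a'^2-a^2)\,dy+\int_D|\psi^\perp_y|^2+\int_0^\pi\langle\mathcal L\psi^\perp,\psi^\perp\rangle\,dy .$$

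By (B), the last two terms are nonnegative, and they both vanish only if $\psi^\perp$ is a constant multiple of $Z$.

Suppose that, along the sequence, $q(\psi_n)\le0$ and $\int_D|\nabla\psi_n|^2+\omega\psi_n^2=1$. The potentials are uniformly $o(|x|^{-2})$ by (12). By Hardy's inequality and local compactness, a weak limit $\psi$ is nonzero and satisfies $q_\infty(\psi)\le0$.

If $\nu(X_0)\ge2$, we can take $\psi_n\in X_0$ orthogonal in $L^2(D)$ to $\phi\sin\frac y2$. Then $a(0)=0$ and $a\perp\sin\frac y2$, so the first term of $q_\infty$ is positive unless $a=0$. Hence $\psi=cZ$, and the boundary condition gives $c=0$. This is a contradiction.

If $\nu(\ker\ell)\ge3$, we can take $\psi_n\in\ker\ell$ orthogonal to $\phi\cos\frac y2$ and to $W^{p_*-1}Z$. Dividing (3) by $\sqrt A$ and using (14) gives

$$0=q_\infty(y\phi\sin y,\psi)-2\int_D\phi\sin y\;\psi_y=-\pi a(\pi).$$

As before, $a=0$ and $\psi=cZ$. The second orthogonality gives $c=0$, again a contradiction.

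Thus all waves in $\mathcal C$ are admissible when $p$ is near $p_*$.

Now fix such a $p$, and let waves tend to $(\omega_p,Q_{\omega_p})$. The convergence of $A^{-1/2}u_y$ and the argument just given still apply, with $\mathcal L$ replaced by the linearization at $Q_{\omega_p}$. By (A), this operator is strictly positive on the complement of its first eigenfunction. One orthogonality condition therefore suffices, and $\nu(\ker\ell)\le1$.

So $t=0$ near the bifurcation point, and $t$ extends continuously to $\mathcal C$.

**Step 5: the far end of the branch.** On $\mathcal C$ we have $u\le(-\Delta_x+\omega)^{-1}g$, where $g=C\langle x\rangle^{-\gamma p}\in L^1\cap L^2$. For fixed $p$, dominated convergence and $N\ge3$ give

$$M\le C\int_{\mathbb R^N}\frac{\omega\,|\hat g(\xi)|^2}{(|\xi|^2+\omega)^2}\,d\xi\to0\qquad\text{as }\omega\to0 .$$

Meanwhile $P$ stays bounded below. By (13), for each $p$ we can choose a wave in $\mathcal C$ with $M\le\epsilon A$.

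Let $p\uparrow p_*$ along these waves. Then $M=o(A)$, and $\omega=O(M)=o(A)$. Since $\phi\cos y$ lies in the kernel of $q_\infty$, (14) gives

$$q(u_{yy},\psi)=o(\sqrt A)\,\|\psi\|_{H^1},\qquad\int_Du_{yy}^2=(1+o(1))A .$$

Taking $\psi=u_{yy}$ in (3), we obtain

$$\pi\ell(u_{yy})=(2+o(1))A.$$

Computing $q(\Lambda u,yu_y)$ from both (3) and (4), we obtain

$$\pi\ell(\Lambda u)=-2\Big(\frac2{p-1}+1-\frac{N+1}2\Big)A-2\omega\int_Dyuu_y=(1+o(1))A .$$

Hence $\psi_2=\Lambda u-c\,u_{yy}$ lies in $\ker\ell$ for some $c=\frac12+o(1)$. By (4),

$$q(\psi_2)=\pi\ell(\Lambda u)-2c\,\pi\ell(u_{yy})+o(A)=-(1+o(1))A .$$

The function $\psi_1=\phi\cos\frac y2$ also lies in $\ker\ell$. It satisfies

$$q(\psi_1)\to-\tfrac{3\pi}8,\qquad q(\psi_1,\psi_2)=O(\omega)+o(\sqrt A)=o(\sqrt A).$$

So $q$ is negative definite on the span of $\psi_1$ and $\psi_2$, and $t>0$ at the chosen wave.

Thus $t$ takes both the value $0$ and a nonzero value on the connected set $\mathcal C$. Theorem 3 applies. ∎

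## 6. Chains of bubbles: Theorem 1 for $N=2$

Let $p=5+\varepsilon$ and $z=(x,y)\in\mathbb R^3$. Put $W=(1+|z|^2/3)^{-1/2}$, $Z=\frac12W+z\cdot\nabla W$ and $\mathfrak m=\int W^5$. Then $\int5W^4Z=-\mathfrak m/2$. We construct waves by a Lyapunov–Schmidt reduction in the spirit of [6].

**Step 1: the Green function.** For decaying $u$ with $u_y=0$ on $\partial D$, integration by parts gives

$$\int_D(-\Delta u+\omega u)\big(\tfrac12u+z\cdot\nabla u\big)=\frac\pi2\int_{y=\pi}(|\nabla_xu|^2+\omega u^2)-\omega\int_Du^2. \tag{15}$$

Let $G$ be the $2\pi$-periodic Green function of $-\Delta+\omega$. Summing over images gives

$$4\pi G(z)=\frac1{|z|}+R(\omega)+O(|z|),\qquad R(\omega)=-\sqrt\omega-\frac1\pi\log\big(1-e^{-2\pi\sqrt\omega}\big).$$

The function $R$ is positive on an interval $(0,\omega_*)$ and vanishes at $\omega_*$. Define

$$g(\omega)=\int_{y=\pi}(|\nabla_xG|^2+\omega G^2)>0,\qquad r(\omega)=\frac\pi2g(\omega)-\omega\int_DG^2 .$$

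Apply (15) to the convolution of $G$ with a radial approximate identity. The Newtonian part contributes nothing to the left side, by scale invariance. In the limit we get $r=R/(16\pi)$.

Since $0<r<\frac\pi2g$ on $(0,\omega_*)$ and $r(\omega_*)=0$, the function $\omega^{-1/2}g/r$ tends to $+\infty$ at both ends of this interval. Fix $\omega_1<\omega_2<\omega_3$ in $(0,\omega_*)$ such that its value at $\omega_2$ is smaller than its values at $\omega_1$ and $\omega_3$. All estimates below are uniform in $\omega\in[\omega_1,\omega_3]$.

**Step 2: construction of waves.** Write $u(z)=\delta^{-2/(p-1)}v(z/\delta)$, and let $S_\delta=\{|y|<\pi/\delta\}$. Let $\mathcal Y$ be the space of measurable functions on $\mathbb R^3$, even in $y$, with norm $\|\langle z\rangle^4E\|_\infty$. Put

$$\mathcal G_\delta E(z)=\int_{S_\delta}\delta\,G(\delta(z-z'))E(z')\,dz',\qquad\mathcal G_0=(-\Delta)^{-1}.$$

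The sum over images gives, on $S_\delta$,

$$|\mathcal G_\delta E|\le C\|E\|\langle z\rangle^{-1},\qquad|\mathcal G_\delta E-\mathcal G_0E|\le C\delta\|E\| .$$

So, as $\delta,\varepsilon\to0$, the maps $\mathcal T(E)=1_{S_\delta}(\mathcal G_\delta E)_+^p$ converge to $\mathcal T_0(E)=(\mathcal G_0E)^5_+$ in $C^1$ on bounded subsets of $\mathcal Y$.

By (B), $1-\mathcal T_0'(W^5)$ is Fredholm, with kernel $\mathbb RW^4Z$ and range $\{\int EZ=0\}$. Fix a radial $E_0\in C_c^\infty$ with $\int E_0Z=1$. For small $\delta$ and $\varepsilon$, the contraction principle gives a unique solution $(E,\tau)$ near $(W^5,0)$ of

$$E=\mathcal T(E)+\tau E_0,\qquad\int(E-W^5)Z=0 .$$

It converges to $(W^5,0)$ as $\delta,\varepsilon\to0$. Take $v=\mathcal G_\delta E$. By uniqueness and elliptic compactness, $\tau$ and $u\in L^\infty$ depend continuously on $(\delta,\omega)$. If $\tau=0$, then $u$ is a wave.

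Put $\mu=\delta^{1-2/(p-1)}$. Then $u/\mu=\int_{S_\delta} G(\cdot-\delta z')E(z')\,dz'$ converges to $\mathfrak mG$ in $L^2(D)$. By elliptic regularity it also converges in $H^2$ of a slab around $y=\pi$. Set

$$H=\int_{y=\pi}\Big(\tfrac12|\nabla_xu|^2+\tfrac\omega2u^2-\tfrac1{p+1}u_+^{p+1}\Big).$$

We obtain

$$H=\tfrac12\mu^2\mathfrak m^2(g+o(1)),\qquad \pi H-\omega\int_Du^2=\mu^2\mathfrak m^2(r+o(1)).$$

Insert the equation for $u$ into (15), and divide by $\mu^2/\delta$. Since $\frac12-\frac3{p+1}=\frac{\varepsilon}{2(p+1)}$, the result is

$$\tau\big(\tfrac12+o(1)\big)=\delta\big(\mathfrak m^2r(\omega)+o(1)\big)-\varepsilon\big(c_1+o(1)\big),\qquad c_1=\tfrac1{24}\int W^6 .$$

For a large fixed $C_1$ and small $\varepsilon$, we therefore have $\tau<0$ at $\delta=\varepsilon/C_1$ and $\tau>0$ at $\delta=C_1\varepsilon$. The zero set of $\tau$ in this rectangle contains a continuum joining $\omega=\omega_1$ to $\omega=\omega_3$.

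This gives a compact connected set $\Gamma$ of waves. On it $\mu^2=\delta(1+o(1))$, so

$$H=\tfrac12c_1\varepsilon\big(g(\omega)/r(\omega)+o(1)\big). \tag{16}$$

**Step 3: admissibility and nondegeneracy.** The rescaled potentials $p\,1_{S_\delta}v^{p-1}$ converge to $5W^4$ in $L^{3/2}$. Suppose that, along a sequence $\varepsilon\to0$, we have $q(\psi_n)\le0$ and $\int_D|\nabla\psi_n|^2+\omega\psi_n^2=1$. Then $\delta^{1/2}\psi_n(\delta\,\cdot)$ has a nonzero weak limit $\psi$ on the half-space, and $\int|\nabla\psi|^2-5W^4\psi^2\le0$.

If $\nu(X)\ge3$, we can arrange that $\psi$ is orthogonal to $W^5$ and $W^4Z$. Even reflection then contradicts (B). If $\nu(X_0)\ge2$, we can arrange that $\psi$ vanishes on $y=0$ and is orthogonal to $W^4W_y$. Odd reflection then contradicts (B). So the waves in $\Gamma$ are admissible for small $\varepsilon$.

Next suppose that, along a sequence, $q$ has a nonzero kernel element $\varphi\in X$. Extend it evenly and periodically, and write $\varphi(z)=\delta^{-2/(p-1)}\tilde\varphi(z/\delta)$. Then $\dot E=p1_{S_\delta}v^{p-1}\tilde\varphi\in\mathcal Y$ solves $\dot E=\mathcal T'(E)\dot E$.

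After normalization, $\dot E\to5W^4Z$ in $\mathcal Y$. As in Step 2, $\varphi/\mu\to-\frac12\mathfrak mG$. Using $u_{yy}=-\Delta_xu+\omega u-u^p$ and (4), we get

$$0=\pi\ell(\varphi)-2\omega\int_Du\varphi=-\mu^2\mathfrak m^2\big(r(\omega)+o(1)\big).$$

This is impossible, so $q$ is nondegenerate on $X$.

By the implicit function theorem, $\Gamma$ is a $C^1$ graph over $\omega\in[\omega_1,\omega_3]$. The index $\operatorname{ind}X$ is constant on it.

**Step 4: the constrained index changes.** Let $\chi=\Lambda u-2\omega\,\partial_\omega u$. Since $L\partial_\omega u=-u$, identity (4) gives

$$q(\chi,\cdot)=\pi\ell .$$

The functional $\ell$ is the derivative of $H$ with respect to the trace of $u$ on $y=\pi$. Differentiating in $\omega$, and under scaling, gives

$$\frac{dH}{d\omega}=\ell(\partial_\omega u)+\frac12\int_{y=\pi}u^2,\qquad \frac4{p-1}H=\ell(\Lambda u)+\omega\int_{y=\pi}u^2 .$$

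Consequently,

$$\ell(\chi)=-2\,\omega^{1+\frac2{p-1}}\,\frac d{d\omega}\Big(\omega^{-\frac2{p-1}}H\Big).$$

By (16) and the choice of $\omega_1,\omega_2,\omega_3$, this quantity takes both signs on $\Gamma$ when $\varepsilon$ is small.

Where $\ell(\chi)\ne0$, the splitting $X=\ker\ell\oplus\mathbb R\chi$ is $q$-orthogonal, and $q(\chi)=\pi\ell(\chi)$. Since $\operatorname{ind}X$ is constant, $\operatorname{ind}\ker\ell$ takes two different values on $\Gamma$.

By Lemma 2, $t$ takes both the value $0$ and a nonzero value on $\Gamma$. Theorem 3 applies, and the proof of Theorem 1 is complete. ∎
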